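# THE VIOLATION OF THE BJORKEN SUM RULE TO FIRST ORDER IN ISOSPIN BREAKING

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We derive low-energy theorems for the violation of the Bjorken sum rule by $m_d-m_u$ and by electromagnetism. At one loop in the chiral expansion the strong violation is fixed, with no counterterm, by five measured baryon $\beta$-decay couplings and one difference of hyperon sea polarizations. It contains no term of order $(m_d-m_u)/(m_d+m_u)$. The electromagnetic violation instead survives in the chiral limit. We obtain its chiral logarithm and the next nonanalytic term, and find that most of the percent-level pionic radiative correction to $g_A$ cancels in the sum rule.

---

The Bjorken sum rule [1] equates the proton-neutron difference of the first moments of $g_1$ to a known multiple of the $\beta$-decay ratio $g_A=G_A/G_V$. Its coefficient function is known to four loops [2], the integral is being computed on the lattice [3], and it has been proposed as a precision measurement of $\alpha_s$ [4]. All of this presupposes isospin symmetry.

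Forte [5] observed that the singlet axial charge need not cancel between proton and neutron. He argued that instantons give a violation governed by $m_d/m_u$, possibly as large as a factor two. Halperin [6] found 20% from meson mixing. The best estimate known to us is much smaller. Cloët et al. [7] related the violation, at linear order in SU(3) breaking, to connected lattice matrix elements of hyperons. Shanahan, Thomas and Young [8] added chiral loops and obtained about $-0.5\%$ from an eight-parameter fit. That estimate omits the disconnected term, which is the one at issue in Ref. [5]. It also omits electromagnetism, which has since been found to shift $g_A$ by one to two percent [9,10].

Here we treat all these effects together. We show that the fitted constants can be eliminated: the nonsinglet part of the strong violation obeys a sum rule in terms of measured hyperon decays, and the gluonic part obeys one in terms of hyperon sea polarizations. We then determine the two leading nonanalytic terms of the electromagnetic violation. Our results hold in the usual sense of chiral perturbation theory, assuming the standard pattern of chiral symmetry breaking and $\theta=0$.

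We begin with the operator-product expansion. For three flavors and at leading twist, the first moment of $g_1$ is

$$\Gamma^N=C_{NS}\left(\tfrac1{12}a_3^N+\tfrac1{36}a_8^N\right)+\tfrac19C_S\,a_0^N. \tag{1}$$

Here $a_3=\Delta u-\Delta d$, $a_8=\Delta u+\Delta d-2\Delta s$ and $a_0=\Delta u+\Delta d+\Delta s$. Each $\Delta q$ is the forward matrix element of the gauge-invariant $\overline{\rm MS}$ axial current, so it includes the anomalous gluon contribution. The ratio $\rho=C_S/C_{NS}$ is $1+O(\alpha_s^2)$ [2].

At order $\alpha$ we define $g_1$ through the forward product of two electromagnetic currents, with leptonic corrections and two-photon exchange removed. The replacement $C_F\alpha_s\to e_q^2\alpha$ in the one-loop coefficient multiplies each flavor by $1-3e_q^2\alpha/4\pi$. We neglect terms of order $\alpha\alpha_s$ in the coefficients.

Write $\bar a_3=\frac12(a_3^p-a_3^n)$, $\delta a=a^p-a^n$ for an isoscalar charge, and $\delta s=\Delta s^p-\Delta s^n$. Since $\delta a_0=\delta a_8+3\delta s$ and $e_u^2+e_d^2=\frac59$,

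$$\Gamma^p-\Gamma^n=\tfrac16C_{NS}\,g_A\,(1+\mathcal V),$$

$$g_A\mathcal V=(\bar a_3-g_A)-\frac{5\alpha}{12\pi}g_A+\frac{1+4\rho}{6}\,\delta a_8+2\rho\,\delta s. \tag{2}$$

The purely disconnected quantity $\delta s$ plays the role of $-(\Delta G^p-\Delta G^n)$ in Ref. [5].

For $\alpha=0$, the exchange $u\leftrightarrow d$ shows that $\delta a_8$ and $\delta s$ are odd in $m_d-m_u$, while $\bar a_3$ is even. The same exchange maps the decay coupling into its complex conjugate, and this coupling is real by time reversal, so $g_A$ is also even. To first order, therefore, $\bar a_3-g_A$ is purely electromagnetic.

To evaluate Eq. (2) we use heavy-baryon chiral perturbation theory, with $m_q\sim e^2\sim p^2$. A graph with $L$ loops contributes to an axial charge at order $p^\nu$, where [11]

$$\nu=2L+\sum_i n_i . \tag{3}$$

The index $n_i\ge0$ is the chiral dimension of vertex $i$, minus two for a mesonic vertex and minus one for a baryonic one. Graphs in which the current couples through a meson pole are proportional to the momentum transfer and do not contribute to the charge.

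Let $G(T)$ be the leading-order matrix of axial charges for the current with flavor matrix $T$, and let $G_c=G(\lambda_c)$. Consider a baryon $B$ that emits a meson $c$ of mass $m$ and becomes a baryon $B'$, heavier by $\epsilon$. The probability for this is $|\langle B'|G_c|B\rangle|^2$ times

$$\frac1{4F_\pi^2}\int\!\frac{d^3k}{(2\pi)^3}\frac{k^2}{2\omega(\omega+\epsilon)^2}=\frac34\,\ell(m^2)+\frac{3m\epsilon}{32\pi F_\pi^2}+\dots,\qquad \ell(m^2)=\frac{m^2}{(4\pi F_\pi)^2}\ln\frac{m^2}{\mu^2}, \tag{4}$$

where $\omega^2=k^2+m^2$, and the dots stand for analytic terms and higher powers of $\epsilon$. In the intermediate state the baryon spin is multiplied by $-\frac13$. Adding the tadpole from the two-meson term of the current gives the standard one-loop correction [12]

$$G^{\rm loop}(T)=-\sum_{c,d}\ell_{cd}\Big[\tfrac38\{G_cG_d,G(T)\}+\tfrac14G_cG(T)G_d+\tfrac18G([\lambda_c,[\lambda_d,T]])\Big], \tag{5}$$

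up to terms linear in the quark masses. Here $\ell_{cd}$ is the function $\ell$ evaluated on the matrix of squared meson masses.

Can $\mathcal V$ be of order $(m_d-m_u)/(m_d+m_u)$? Consider the two-flavor theory at fixed $m_s$. The anomaly leaves no light isoscalar meson, and the sources of the isoscalar currents are chiral singlets. The vertices with $n_i=0$ contain the quark masses only through their trace with $U+U^\dagger$. For $U\in SU(2)$ this matrix is a multiple of the identity, so only $m_u+m_d$ occurs. The only vertex with $n_i=1$ that contains $m_d-m_u$ is the nucleon mass term, which affects a charge only inside a loop.

Thus for $\alpha=0$ every contribution to $\mathcal V$ has $\nu\ge2$. To all orders in the expansion, $\mathcal V$ vanishes with the quark masses at any fixed $m_u/m_d$. This is the mechanism of Ref. [13]. It covers the irreducible instanton contributions of Ref. [5] as well, since they enter only through the constants of the effective theory.

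We can also give the first nonanalytic term. The pion mass splitting respects charge symmetry and cancels in $\delta a$. One-loop photon graphs are scaleless in a forward matrix element. Through $\nu=3$, the only loop left is charged-pion emission, with $\epsilon=m_n-m_p$ for the proton and the opposite value for the neutron. It has $|\langle B'|G_c|B\rangle|^2=2g^2$, where $g$ is $g_A$ in the chiral limit. It reduces an isoscalar charge by a fraction equal to $\frac43$ of the probability. Hence, for any isoscalar charge $a$,

$$\delta a=\kappa\,(m_d-m_u)+\kappa'\alpha-\frac{g^2a}{2\pi F_\pi^2}\,m_\pi\,(m_n-m_p), \tag{6}$$

where $\kappa$ and $\kappa'$ do not depend on $m_u$ or $m_d$. Corrections are of relative order $m_\pi^2$, up to logarithms.

We now set $\alpha=0$ and determine the size of the strong violation by using three flavors. Represent baryons by traceless matrices. In terms of matrix units,

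$$p=E_{13},\quad n=E_{23},\quad \Sigma^+=E_{12},\quad \Sigma^-=E_{21},\quad \Xi^0=E_{32},\quad \Xi^-=E_{31},\quad \Lambda=T_8/\sqrt6,$$

with $T_8={\rm diag}(1,1,-2)$. Then $G(T)B$ is the traceless part of $xTB+yBT$, where $x=D+F$ and $y=D-F$. Define

$$R=\frac{m_s-\hat m}{m_d-m_u},\qquad \hat m=\tfrac12(m_u+m_d),\qquad M={\rm diag}\Big(-\frac1{2R},\frac1{2R},1\Big).$$

The matrix $M$ is the quark mass matrix minus $\hat m$, in units of $m_s-\hat m$.

For traceless $T$, the most general axial coupling through first order in $M$ is

$$\begin{aligned}&x\,{\rm tr}\,\bar B'TB+y\,{\rm tr}\,\bar B'BT+b_1{\rm tr}\,\bar B'\{T,M\}B+b_2{\rm tr}\,\bar B'B\{T,M\}\\&\qquad+b_3{\rm tr}\,\bar B'TBM+b_4{\rm tr}\,\bar B'MBT+b_5\,{\rm tr}\,\bar B'B\;{\rm tr}\,TM .\end{aligned} \tag{7}$$

Indeed, four octets form six single and three double traces. Hermiticity and time reversal leave six combinations, and the Cayley–Hamilton identity removes one of them (for equivalent countings see Ref. [14]). Singlet mass terms are absorbed in $x$ and $y$.

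Let $g_{BB'}$ be the axial coupling for $B\to B'$, divided by the SU(3) value of the vector coupling. Let $g_\Sigma$ and $g_\Xi$ be $\Delta u-\Delta d$ in the $\Sigma^+$ and the $\Xi^0$. In the isospin limit, Eq. (7) gives

$$\begin{aligned}g_A&=x+b_3,& 3g_{\Lambda p}&=2(x+b_1+b_3)-(y+b_2),\\ g_{\Xi\Sigma}&=x+b_1,& 3g_{\Xi\Lambda}&=x+b_1-2(y+b_2+b_4),\\ g_{\Sigma n}&=-y-b_2,& g_\Sigma&=x-y,\qquad g_\Xi=-y-b_4 .\end{aligned} \tag{8}$$

The octet charge of the proton depends on $M_{11}$ through $2(b_1-b_4)M_{11}$, apart from a term common to both nucleons. That of the neutron depends in the same way on $M_{22}$. Therefore

$$R\,\delta a_8=2(b_4-b_1). \tag{9}$$

By Eqs. (7) and (8), each of the following combinations also equals $2(b_4-b_1)$:

$$\begin{aligned}H_1&=2g_A+g_{\Xi\Sigma}+3\,(g_{\Sigma n}-g_{\Lambda p}-g_{\Xi\Lambda}),\\ H_2&=2\,(g_\Sigma-g_\Xi-g_{\Xi\Sigma}),\\ H_3&=(\Delta u+\Delta s-2\Delta d)^{\Sigma^+}-(\Delta u+\Delta s-2\Delta d)^{\Xi^0}.\end{aligned} \tag{10}$$

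Inferring isospin breaking from SU(3) breaking goes back to Coleman and Glashow [15], and $H_3$ is essentially the form used in Ref. [7]. The advantage of $H_1$ is that every term in it has been measured.

The relation $R\,\delta a_8=H$ is not yet a low-energy theorem, because the loops (5) are of the same chiral order as the $b_i$. Isospin-breaking loops were computed for the fit of Ref. [8]. What we need is the difference between the loops on the two sides of the relation.

To first order in $1/R$, isospin breaking enters Eq. (5) through the kaon masses and through $\pi^0$–$\eta$ mixing:

$$\ell_{K^0}-\ell_{K^+}=\frac{m_K^2-m_\pi^2}{R}\,\ell_K',\qquad \ell_{38}=-\frac{\sqrt3}{4R}\,(\ell_\eta-\ell_\pi). \tag{11}$$

The prime denotes $d/dm^2$, and $3m_\eta^2=4m_K^2-m_\pi^2$.

For mesons made of flavors $i\ne j$ we have $\sum_c\lambda_c\otimes\lambda_c=2(E_{ij}\otimes E_{ji}+E_{ji}\otimes E_{ij})$. The states reached from the proton by kaon emission are

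$$G(E_{31})p=\tfrac13{\rm diag}(2y-x,\,-x-y,\,2x-y),\qquad G(E_{32})p=y\,\Sigma^+ .$$

With $w=x^2-xy+y^2$, the proton expectation values of the three structures in Eq. (5) are then:

| Meson | $\sum G_c^2$ | $\sum G_cG(T_8)G_c$ | $\sum G([\lambda_c,[\lambda_c,T_8]])$ |
|---|---|---|---|
| $K^+$ | $\frac43w$ | $\frac23(x+y)(y^2+2xy-2x^2)$ | $12(x-y)$ |
| $K^0$ | $2y^2$ | $2y^2(x+y)$ | $-12y$ |

The three columns enter with weights $-\frac34(x-2y)$, $-\frac14$ and $-\frac18$. For the neutron the two rows are interchanged. Mixing contributes $\mp\frac2{\sqrt3}\ell_{38}\,x(x-2y)^2$ to the proton and the neutron respectively. Altogether

$$R\,\delta a_8^{\rm loop}=P_1\,(m_K^2-m_\pi^2)\,\ell_K'+x(x-2y)^2(\ell_\eta-\ell_\pi),$$

$$P_1=\tfrac23x^3-3x^2y+\tfrac32xy^2+\tfrac23y^3+\tfrac32x . \tag{12}$$

For any of the combinations (10), write $H^{\rm loop}=h_\pi\ell_\pi+h_K\ell_K+h_\eta\ell_\eta$. The coefficients do not depend on the form of the function $\ell$, so we may constrain them by choosing it conveniently. If $\ell$ is constant, Eq. (5) is SU(3) symmetric and $H^{\rm loop}=0$. If $\ell$ is linear in $m^2$, Eq. (5) has the form (7), and $H^{\rm loop}=R\,\delta a_8^{\rm loop}$. These two conditions read

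$$h_\pi+h_K+h_\eta=0,\qquad h_K+\tfrac43h_\eta=P_1+\tfrac43x(x-2y)^2 . \tag{13}$$

Eliminating $h_\pi$ and $h_K$, we find

$$R\,\delta a_8=H+P_1\Phi_1+P_2\Phi_2,\qquad P_2=\tfrac43\left[x(x-2y)^2-h_\eta\right], \tag{14}$$

where

$$\Phi_1=(m_K^2-m_\pi^2)\,\ell_K'-\ell_K+\ell_\pi=\frac{m_K^2-m_\pi^2-m_\pi^2\ln(m_K^2/m_\pi^2)}{(4\pi F_\pi)^2},$$

$$\Phi_2=\tfrac14\,(3\ell_\eta+\ell_\pi-4\ell_K). \tag{15}$$

Both functions are independent of $\mu$. The first is familiar from the analogous theorem for the kaon decay constants [16].

Only the $\eta$ loop remains to be computed, and it is diagonal in the baryons. By Eq. (5), it adds to the coupling for $B\to B'$ the fraction

$$-\left[\tfrac18(\eta_B^2+\eta_{B'}^2)+\tfrac1{12}\eta_B\eta_{B'}+\tfrac38|\Delta S|\right]\ell_\eta ,$$

where $\eta_N=x-2y$, $\eta_\Sigma=-\eta_\Lambda=x+y$, $\eta_\Xi=y-2x$, and $\Delta S$ is the change of strangeness. Substituting in Eq. (10) gives:

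| Combination | $h_\eta$ | $P_2$ |
|---|---|---|
| $H_1$ | $\frac74x^2y-\frac74xy^2+\frac14y^3+\frac34x$ | $\frac13(4x^3-23x^2y+23xy^2-y^3)-x$ |
| $H_2$ | $\frac14x^3-4x^2y+4xy^2+\frac34x$ | $x^3-x$ |
| $H_3$ | $x(x-2y)^2$ | $0$ |

As a check, we have evaluated the pion loops directly from Eq. (5):

$$h_\pi(H_1)=-2x^3+\tfrac{107}{12}x^2y-\tfrac{89}{12}xy^2-\tfrac7{12}y^3-\tfrac54x,$$

$$h_\pi(H_2)=-\tfrac{23}{12}x^3+7x^2y-\tfrac{11}2xy^2-\tfrac23y^3-\tfrac54x .$$

Both agree with Eq. (13).

The singlet current can be treated in the same way. Its symmetry-breaking operators are $s_1{\rm tr}\,\bar BMB+s_2{\rm tr}\,\bar BBM$, and they contribute $-s_1$ both to $R\,\delta a_0$ and to $a_0^\Sigma-a_0^\Xi$. Since $G(1)$ is $a_0$ times the identity, Eq. (5) reduces to $-a_0Z$, with $Z=\sum\ell_{cd}G_cG_d$. The kaon part of $\sum G_c^2$ is $2x^2+2y^2$ for the $\Sigma$ and $2x^2+\frac43w$ for the $\Xi$, and the $\eta$ part is $\frac13\eta_B^2$. Hence

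$$\begin{aligned}R\,(Z_p-Z_n)&=(2y^2-\tfrac43w)(m_K^2-m_\pi^2)\,\ell_K'-x(x-2y)(\ell_\eta-\ell_\pi),\\ Z_\Sigma-Z_\Xi&=(2y^2-\tfrac43w)(\ell_K-\ell_\pi)-x(x-2y)(\ell_\eta-\ell_\pi).\end{aligned}$$

Subtracting, we get

$$R\,\delta a_0=a_0^\Sigma-a_0^\Xi+P_0\Phi_1,\qquad P_0=\tfrac23a_0\,(2x^2-2xy-y^2). \tag{16}$$

Every term has the same anomalous dimension, so this holds at any QCD renormalization scale. Subtracting Eq. (14) with $H=H_3$ isolates the gluonic term:

$$R\,\delta s=\sigma+\tfrac13(P_0-P_1)\,\Phi_1,\qquad \sigma=\Delta d^{\Sigma^+}-\Delta d^{\Xi^0}. \tag{17}$$

Neither hyperon has a valence $d$ quark. Thus $\sigma$ is a difference of two sea polarizations, each of which equals $\Delta s^p$ in the SU(3) limit.

Inserting Eqs. (14) and (17) in Eq. (2), we obtain our main result:

$$\boxed{\begin{aligned}R\,g_A\,\mathcal V_{\rm strong}={}&\frac{1+4\rho}{6}\Big[2g_A+g_{\Xi\Sigma}+3(g_{\Sigma n}-g_{\Lambda p}-g_{\Xi\Lambda})+P_1\Phi_1+P_2\Phi_2\Big]\\&+2\rho\Big[\sigma+\tfrac13(P_0-P_1)\Phi_1\Big]+O(m_q^{3/2}).\end{aligned}} \tag{18}$$

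Here $P_2$ is the entry for $H_1$, and the result holds to first order in $1/R$. No counterterm appears. Symmetry cannot eliminate $\sigma$ in favor of decay data, because $s_1$ shifts it without changing any nonsinglet matrix element.

We turn to electromagnetism. Its effect on the isoscalar charges is contained in Eq. (6), so it remains to find $\bar a_3-g_A$. In $\bar a_3$ the one-loop photon graphs are again scaleless, and the nucleon mass splitting cancels by charge symmetry. For $g_A$, Ref. [9] shows that the nonanalytic terms of order $\alpha$ through $\nu=3$ all come from the pion mass splitting. In both quantities we are therefore left with graphs containing one pion propagator and isospin-symmetric vertices.

For a pion of Cartesian index $b$ and a current of index $c$, such a graph is a combination of $\tau_c$ and $\delta_{bc}\tau_b$. The relative correction to the charge thus has the form $X(m_c)+\sum_{b\ne c}Y(m_b)$. Taking $c=3$ for $\bar a_3$ and $c=1$ for $g_A$,

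$$\frac{\bar a_3}{g_A}-1=(Y-X)(m_{\pi^+})-(Y-X)(m_{\pi^0})+\text{const}\times\alpha . \tag{19}$$

Equation (5) with $G_c=g\tau_c$ fixes the logarithms. Including the next order,

$$X=-g^2\ell(m^2)+\frac{u\,m^3}{6\pi F_\pi^2},\qquad Y=-\frac{1+g^2}{2}\,\ell(m^2)+\frac{v\,m^3}{6\pi F_\pi^2}. \tag{20}$$

Two published results determine $u$ and $v$. In the isospin limit, the relative correction to $g_A$ of order $m_\pi^3$ is [17]

$$\frac{m_\pi^3}{24\pi F_\pi^2m_N}\left(3+3g^2-4m_Nc_3+8m_Nc_4\right),$$

where $c_3$ and $c_4$ are the usual pion-nucleon constants. The relative correction of order $\alpha m_\pi$ is [9,10]

$$\frac{m_\pi\,(m_{\pi^+}^2-m_{\pi^0}^2)}{4\pi F_\pi^2}\left(c_4-c_3+\frac{6+9g^2}{16m_N}\right).$$

The first gives $u+2v$ and the second gives $u+v$. Solving,

$$u=-c_3+\frac{3g^2}{8m_N},\qquad v=c_4+\frac{6+3g^2}{16m_N}. \tag{21}$$

As a check, $c_3$ appears only in $u$ and $c_4$ only in $v$. This is required by the isospin structures $\delta_{bc}$ and $\epsilon_{bcd}\tau_d$ of their vertices. It follows that

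$$\boxed{\frac{\bar a_3}{g_A}-1=\frac{m_{\pi^+}^2-m_{\pi^0}^2}{(4\pi F_\pi)^2}\left[\frac{g^2-1}{2}\ln\frac{m_\pi^2}{\mu^2}+4\pi m_\pi\Big(c_3+c_4+\frac{6-3g^2}{16m_N}\Big)\right]+\alpha\,k(\mu).} \tag{22}$$

The constant $k$ is independent of $m_u$ and $m_d$. Corrections are of order $\alpha m_\pi^2$, up to logarithms.

The difference $m_{\pi^+}^2-m_{\pi^0}^2$ stays finite as the quark masses vanish, and no other term of Eq. (2) contains such a logarithm. The coefficient of $\alpha$ in $\mathcal V$ therefore grows logarithmically in the chiral limit, while the strong violation goes to zero.

Let us estimate the size of these effects, with $\rho=1$. The measured ratios $G_A/G_V$ are [18]:

| $n\to p$ | $\Xi^0\to\Sigma^+$ | $\Sigma^-\to n$ | $\Lambda\to p$ | $\Xi^-\to\Lambda$ |
|---|---|---|---|---|
| $1.2754(13)$ | $1.22(5)$ | $-0.340(17)$ | $0.718(15)$ | $0.25(5)$ |

These values neglect the second-class form factor. Guided by lattice results [19], we take each strangeness-changing vector coupling to be $0.97(2)$ of its SU(3) value. This gives $H_1=-0.07(18)$. The lattice values $g_\Sigma=0.891(17)$ and $g_\Xi=-0.270(5)$ [20] give $H_2=-0.04(11)$.

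In the loops we use $D=0.80$, $F=0.46$, $a_0=0.4$ [21,22], $F_\pi=92.2$ MeV, $m_\pi=135$ MeV and $m_K=495$ MeV. Then $\Phi_1=0.134$, $\Phi_2=0.039$, $P_1=1.85$ and $P_0=0.59$. Equations (14) and (17) become

$$R\,\delta a_8=0.11(18)\ \ \text{from }H_1,\qquad R\,\delta a_8=0.23(11)\ \ \text{from }H_2,\qquad R\,\delta s=\sigma-0.056 .$$

The two determinations of $\delta a_8$ agree. Using the second, with $R\simeq36$ [21],

$$\mathcal V_{\rm strong}\simeq(0.2\pm0.2\pm0.2\pm0.3)\% . \tag{23}$$

The first error comes from the input couplings. The other two are estimates, not derived bounds. The second assumes $|\sigma|\lesssim|\Delta s^p|\simeq0.04$, that is, up to 100% SU(3) breaking in the sea. The third stands for higher chiral orders. It is the size both of the net loop term and of the last term of Eq. (6), which belongs to the first neglected order.

Our error is larger than the one quoted in Ref. [8], and present data do not fix the sign of the violation. They are enough to rule out the large estimates, unless the SU(3) expansion fails altogether. A violation of 50% [5] or 20% [6] would need the right-hand side of Eq. (18) to have magnitude 23 or 9, whereas we find $0.1+2\sigma$.

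For the electromagnetic part we take $g=1.27$, $\mu=0.77$ GeV, and the three sets of pion-nucleon constants without explicit $\Delta$ listed in Ref. [10]. The correction to $g_A$ involves $c_4-c_3$, which ranges from $5.8$ to $10.0$ GeV$^{-1}$, and it amounts to $1.4$–$2.6\%$ [9]. The sum rule involves instead $c_3+c_4$, which stays between $-1.3$ and $-1.8$ GeV$^{-1}$. The nonanalytic terms of Eq. (22) then give only $-0.3\%$ to $-0.4\%$.

The coefficient function adds $-0.10\%$. The last term of Eq. (6), with $(m_n-m_p)_{\rm QED}\simeq-1$ MeV [23], adds about $+0.1\%$. We have not determined the constants $k$ and $\kappa'$, whose natural contribution is of order $\alpha/\pi\simeq0.2\%$.

What does this mean for the analysis of data? The large radiative correction found in neutron decay is nearly common to the charged and neutral currents. The sum rule should therefore be normalized to the measured $g_A$, and not to its value in pure QCD. Conversely, a pure QCD calculation of the integral [3] needs almost the same percent-level correction as $g_A$ before it is compared with experiment. The remaining uncertainty, about half a percent, corresponds to a shift of about $0.006$ in a coupling extracted at $\alpha_s\simeq0.3$.

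The strong part of this uncertainty can be reduced without measuring or simulating any isospin-violating quantity. The data errors in Eq. (18) are dominated by the two $\Xi$ decays, and $\sigma$ can be computed on the lattice with $m_u=m_d$. Through Eq. (17), that computation would determine the gluonic violation of the Bjorken sum rule proposed in Ref. [5].
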